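\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\wtH}{\widetilde H}
\newcommand{\N}{\mathbb N}
\newcommand{\Bop}{\mathbb B}
\newcommand{\Cop}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dinv}{dinv}
\DeclareMathOperator{\pdinv}{pdinv}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ev}{ev}

\title{The nabla operator and the dominance order:\\ a transfer matrix proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conjecture III of Bergeron, Garsia, Haiman, and Tesler says that
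$\nabla\omega\wtH_\mu[X;0,t^{-1}]$ is Schur positive and that its Schur
coefficients increase along the dominance order. Gu, Kang, Qiu, and Zhang
proved it, for all powers of $\nabla$ and in the Schiffmann algebra, by means
of Catalanimals and semi-symmetric Hall--Littlewood polynomials. We give a
short proof in the same generality. We write the compositional shuffle theorem
in terms of a transfer matrix. One $R$-matrix relation then turns the
difference attached to a dominance cover into a sum over nonintersecting pairs
of paths, which is a positive sum of LLT polynomials.
\end{abstract}

\maketitle

\section{Introduction}
The operator $\nabla$ of Bergeron and Garsia~\cite{BG99} is diagonal in the
basis of modified Macdonald polynomials. By a theorem of Haiman~\cite{Hai02},
it sends $e_n$ to the character of the diagonal harmonics. The shuffle theorem
expresses this character as a sum over labeled Dyck paths. Its compositional
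form was proposed by Haglund, Morse, and Zabrocki~\cite{HMZ12} and proved by
Carlsson and Mellit~\cite{CM18}. Mellit~\cite{Mel21} then proved the version
for rational slopes, due to Bergeron, Garsia, Leven, and Xin~\cite{BGLX16}.

Our subject is the image under $\nabla$ of the Hall--Littlewood polynomials
\[
W_\mu:=\omega\wtH_\mu[X;0,t^{-1}].
\]
Throughout, \emph{Schur positive} means that all Schur coefficients lie in
$\N[q,t]$.

\begin{conjecture}[{\cite[Conjecture~III]{BGHT99}}]\label{conj}
The function $\nabla W_\mu$ is Schur positive, and so is
$\nabla W_\mu-\nabla W_\nu$ whenever $\mu\unrhd\nu$.
\end{conjecture}

Qu~\cite{Qu26} settled the case of partitions with at most two columns. Gu,
Kang, Qiu, and Zhang~\cite{GKQZ26} proved the conjecture in general, in the
following stronger form. For coprime positive integers $r$ and $s$, let
$\Phi(f)=f[-MX^{r,s}]\cdot1$ be given by the action of the Schiffmann algebra.
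When $s=1$, we have $\Phi=\nabla^r$.

\begin{theorem}[{\cite[Theorem~1.8, Corollary~1.9, and Section~6]{GKQZ26}}]
\label{thm:main}
Let $\mu\unrhd\nu$ be partitions of $n$. For all coprime $r,s\geq1$, the
functions $\Phi(W_\nu)$ and $\Phi(W_\mu-W_\nu)$ are Schur positive. In
particular, for all $r\geq1$ and $\lambda\vdash n$,
\[
\langle\nabla^rW_\nu,s_\lambda\rangle\in\N[q,t],
\qquad
\langle\nabla^rW_\mu-\nabla^rW_\nu,s_\lambda\rangle\in\N[q,t].
\]
\end{theorem}

Behind it is an expansion for the covers of the dominance order.

\begin{theorem}[{\cite[Theorem~1.7(2) and Section~6]{GKQZ26}}]\label{thm:cover}
If $\mu$ covers $\nu$, then $\Phi(W_\mu-W_\nu)$ is a linear combination of LLT
polynomials $G_{\boldsymbol\tau}[X;t]$ with coefficients in
$q\,\N[q,t^{\pm1}]$.
\end{theorem}

We give a new proof of both theorems. It rests on two deep results, the
compositional shuffle theorem and the Schur positivity of LLT polynomials, and
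both are also used in~\cite{GKQZ26}. The proof in~\cite{GKQZ26} needs, in
addition, the Catalanimal formula for LLT polynomials~\cite{LLTcat} and the
theory of semi-symmetric Hall--Littlewood polynomials, with its LLT series and
Cauchy identity~\cite{dens}. We replace these by a computation with a matrix
that has two nonzero entries in each row (Lemma~\ref{lem:RTT}). All slopes are
treated at once.

The idea is as follows. The shuffle theorem writes $\Phi(W_\nu)$ as a sum over
concatenations of Dyck paths whose sizes are the parts of $\nu$. A cover
replaces two consecutive paths of sizes $b,a$ by paths of sizes $b-1,a+1$. At
$t=1$ the difference is a $2\times2$ determinant, which counts nonintersecting
pairs of paths. For general $t$, the statistic $\dinv$ requires us to read one
path after the other, whereas nonintersecting paths must be read in parallel.
We pass from one reading to the other with two commuting matrices, each of
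which advances one of the paths (Theorem~\ref{thm:two}). Finally, we exclude
negative powers of $t$ by observing that every function in
Theorem~\ref{thm:main} lies between $0$ and $\Phi(e_n)$. This takes the place
of the lower bounds for $\dinv$ in \cite[Section~3.3 and Appendix~A]{GKQZ26}.

Several ingredients come from earlier work. The reduction to two consecutive
parts, Lemma~\ref{lem:cover}, is a form of \cite[Theorem~4.3]{GKQZ26}.
Section~\ref{sub:runs} restates the description of $\dinv$ by triples, due to
Blasiak, Haiman, Morse, Pun, and Seelinger~\cite{line}, in a lattice path
language close to the vertex model of Corteel, Gitlin, Keating, and
Meza~\cite{CGKM22}. Lemma~\ref{lem:RTT} is a variant of the defining relation
of quantum matrices~\cite{RTF90} and of the quantum Lindstr\"om
lemma~\cite{Cas14,DK16}. The two commuting matrices imitate the commuting
generators of an affine Hecke algebra, which also appear in~\cite{CM18}. Nested
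Dyck paths were brought into this subject by Loehr and
Warrington~\cite{LW08}, and Kim and Oh~\cite{KO24,KO26} obtained the
Loehr--Warrington formula from determinants of operators. We prove these
ingredients in the form in which we use them.

Section~2 fixes notation. Section~3 recalls the shuffle theorem and makes the
reduction to two parts. Section~4 builds the transfer matrix, and Section~5
proves Theorems~\ref{thm:main} and~\ref{thm:cover}. Section~6, which these
proofs do not need, recovers the observation of~\cite{GKQZ26} that for a cover,
$W_\nu-W_\mu$ is a single LLT polynomial up to a power of~$t$.

\section{Background}

\subsection{Symmetric functions}
Our notation for partitions, compositions, and symmetric functions is that
of~\cite{GKQZ26}. In particular $\N=\{0,1,\dots\}$,
$n(\mu)=\sum_i(i-1)\mu_i$, $M=(1-q)(1-t)$, and $\epsilon_i$ is the $i$th unit
vector. We write $\chi(\mathcal S)$ for the truth value, $0$ or $1$, of a
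statement $\mathcal S$.

Fix coprime $r,s\geq1$. For the construction of $\Phi$, see
\cite[Section~3]{line}. We only use that $\Phi$ is $\mathbb Q(q,t)$-linear,
that it equals $\nabla^r$ when $s=1$, and that it satisfies
Theorem~\ref{thm:shuffle}. The functions in Theorem~\ref{thm:main} have degree
$ns$, so we may work in finitely many variables $x_1,\dots,x_N$ with
$N\geq ns$.

\subsection{LLT polynomials}
Let $\boldsymbol\tau$ be a tuple of skew diagrams in French notation, together
with real offsets $\theta_1,\theta_2,\dots$ that are distinct modulo
$\mathbb Z$. The box in column $x$ and row $y$ of the $j$th diagram has
\emph{adjusted content} $\tilde c=x-y+\theta_j$. An \emph{inversion} of a
semistandard filling $w$ is a pair of boxes $(b,b')$ with
$0<\tilde c(b')-\tilde c(b)<1$ and $w(b)>w(b')$. The LLT polynomial is
\[
G_{\boldsymbol\tau}[X;t]=\sum_w t^{\#\text{inversions of }w}\,x^w.
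\]
One recovers the usual definition by translating the diagrams until all
offsets lie in $[0,1)$ and then sorting them by offset.

\begin{theorem}[{\cite{LLT97,GH07}}]\label{thm:LLT}
The function $G_{\boldsymbol\tau}[X;t]$ is symmetric, and its Schur
coefficients lie in $\N[t]$.
\end{theorem}

\subsection{Combinatorial objects}\label{sub:paths}
The \emph{level} of a lattice point $(x,y)$ is $ry-sx$, and the level of a step
is that of its initial point. A north step raises the level by $r$, and an east
step lowers it by $s$. A \emph{labeled Dyck path of size $n$} is a path $\pi$
of north and east steps from $(0,0)$ to $(nr,ns)$ with no negative level, whose
north steps carry labels in $\{1,\dots,N\}$ that increase strictly up each
vertical line. Let $x^\pi$ be the product of the $x_i$ over its labels $i$. The
points of level $0$ cut $\pi$ into smaller paths, whose sizes, read from the
origin, form the composition $\comp(\pi)\models n$.

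The number of full cells between $\pi$ and the diagonal is $\area(\pi)$. An
east step that ends at level $k$ has $\lfloor k/r\rfloor$ of these cells below
it.

Let $\pdinv(\pi)$ count the pairs formed by an east step of level $e$ and a
later north step of level $h$ such that $h<e\leq h+r+s$. The cell above the
first step and to the left of the second satisfies
$e-h=s(\mathrm{arm}+1)-r\,\mathrm{leg}$, so this is the usual condition
$\frac{\mathrm{arm}}{\mathrm{leg}+1}\leq\frac rs<\frac{\mathrm{arm}+1}{\mathrm{leg}}$.

A north step of level $h$ on the line $x=j$ has \emph{rank} $h+j\varepsilon$,
where $\varepsilon>0$ is very small. A pair $(c,c')$ of north steps is
\emph{attacking} if $0<\rank(c')-\rank(c)<r$. We call it a \emph{defect} if,
moreover, the label of $c$ is at least that of $c'$. The number of defects is
what is usually written $\operatorname{maxtdinv}-\operatorname{tdinv}$, so
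\[
\dinv(\pi)=\pdinv(\pi)-\#\{\text{defects of }\pi\}.
\]

\section{The B and C operators and Hall--Littlewood polynomials}
Following Haglund, Morse, and Zabrocki~\cite{HMZ12}, put
\begin{align*}
\mathbb H_af&=\langle z^a\rangle\,f\Bigl[X-\frac{1-t}{z}\Bigr]\sum_{k\geq0}h_kz^k,
\qquad\qquad \Bop_a=\omega\,\mathbb H_a\,\omega,\\
\Cop_af&=(-t)^{1-a}\langle z^a\rangle\,
f\Bigl[X-\frac{1-1/t}{z}\Bigr]\sum_{k\geq0}h_kz^k.
\end{align*}
For $\gamma\in\N^m$, let $B_\gamma=\Bop_{\gamma_1}\cdots\Bop_{\gamma_m}(1)$,
and define $C_\alpha$ in the same way for a composition $\alpha$. (The index of
$B_\gamma$ is reversed in~\cite{HMZ12}.)

\begin{proposition}[{\cite{HMZ12}}]\label{prop:HMZ}
The following identities hold.
\begin{enumerate}
\item $B_\mu=t^{n(\mu)}W_\mu$ for every partition $\mu$, trailing zeros being
allowed.
\item $\Bop_a\Bop_{a+1}=t\,\Bop_{a+1}\Bop_a$.
\item $\Bop_a\Cop_b=t\,\Cop_b\Bop_a$ if $a+b>0$.
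\item $\Bop_a(1)=e_a=\sum_{\alpha\models a}C_\alpha$ for $a\geq0$.
\end{enumerate}
\end{proposition}

By (3) and (4), we have
$\Bop_aC_\beta=t^{\ell(\beta)}\sum_{\alpha\models a}C_{\beta\mid\alpha}$, where
the bar denotes concatenation. Hence, for every $\gamma\in\N^m$,
\begin{equation}\label{eq:BC}
B_\gamma=\sum_{\alpha^1\models\gamma_1,\ \dots,\ \alpha^m\models\gamma_m}
t^{\sum_k(k-1)\ell(\alpha^k)}\,C_{\alpha^m\mid\cdots\mid\alpha^1}.
\end{equation}

We state the compositional shuffle theorem in its monomial form. As
in~\cite{GKQZ26}, the roles of $q$ and $t$ are exchanged.

\begin{theorem}[{\cite{BGLX16,CM18,Mel21}}]\label{thm:shuffle}
For every composition $\alpha$,
\[
\Phi(C_\alpha)=\sum_{\comp(\pi)=\alpha}q^{\area(\pi)}t^{\dinv(\pi)}x^\pi .
\]
\end{theorem}

If $\mu$ covers $\nu$, then $\mu=\nu+\epsilon_i-\epsilon_j$ with $i<j$, where
$j=i+1$ or $\nu_i=\dots=\nu_j$; see Brylawski~\cite[Proposition~2.3]{Bry73}.
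Note that $\nu_i\geq\nu_{i+1}\geq\nu_j\geq1$.

\begin{lemma}\label{lem:cover}
For such a cover,
$W_\mu-W_\nu=t^{-n(\nu)}\bigl(tB_{\nu+\epsilon_i-\epsilon_{i+1}}-B_\nu\bigr)$.
\end{lemma}

\begin{proof}
We obtain $\mu$ from $\nu+\epsilon_i-\epsilon_{i+1}$ by moving the entry
$\nu_{i+1}-1$ to the right past $j-i-1$ entries equal to $\nu_{i+1}$. So
Proposition~\ref{prop:HMZ}(2) gives
$tB_{\nu+\epsilon_i-\epsilon_{i+1}}=t^{j-i}B_\mu$. Now use
Proposition~\ref{prop:HMZ}(1) and $n(\nu)=n(\mu)+j-i$.
\end{proof}

\section{The transfer matrix and LLT polynomials}

\subsection{Runs}\label{sub:runs}
A \emph{run} from $h$ to $h'$, written $A\colon h\to h'$, is a sequence
$h=A(0),A(1),\dots,A(N)=h'$ in $\N$ whose increments are $0$ or $r$. If
$A(i)>A(i-1)$, we say that $A$ has a \emph{step} of level $A(i-1)$ and label
$i$. The endpoints of a run determine the levels of its steps, and the labels
form an arbitrary strictly increasing sequence. Reading the vertical lines from
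left to right identifies a labeled Dyck path of size $n$ with a sequence of
runs $A_1,\dots,A_{nr}$ such that
\begin{equation}\label{eq:path}
A_1(0)=0,\qquad A_{j+1}(0)=A_j(N)-s,\qquad A_{nr}(N)=s.
\end{equation}

For two runs, let $d(A,A')$ be the number of times that $A'$ catches up
with~$A$:
\[
d(A,A')=\#\{i:\ A'(i-1)<A(i-1),\ \ A'(i)\geq A(i)\}.
\]
Thus $i$ is counted exactly when $A'$ has a step with label $i$, say of level
$h$, and
\begin{equation}\label{eq:catch}
h<A(i-1)=A(i)\leq h+r.
\end{equation}
In any sequence of runs $A_1,A_2,\dots$, give a step of level $h$ in $A_j$ the
rank $h+j\varepsilon$, and define attacking pairs and defects as in
Section~\ref{sub:paths}.

\begin{lemma}\label{lem:d}
For $j<k$, the number of defects with one step in $A_j$ and one in $A_k$ is
\[
\sum_h\bigl(\chi(A_j(N)>h)-\chi(A_j(0)>h+r)\bigr)-d(A_j,A_k),
\]
where $h$ ranges over the levels of the steps of $A_k$.
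\end{lemma}

\begin{proof}
Write $A=A_j$, and fix a step $c$ of $A_k$ with level $h$ and label $i$. Let
$g$ be the integer in $(h,h+r]$ that is congruent to $A(0)$ modulo $r$. The
steps of $A$ that form an attacking pair with $c$ are the one of level $g-r$,
whose rank is lower, and the one of level $g$, whose rank is higher, if they
exist. The summand for $h$ equals $\chi(A(0)\leq g\leq A(N))$. If it is $0$,
neither step exists and \eqref{eq:catch} fails. If it is $1$, exactly one of
the following holds:
\begin{itemize}
\item $A(i-1)<g$, that is, the step of level $g-r$ exists and has label
$\geq i$;
\item $A(i)>g$, that is, the step of level $g$ exists and has label $\leq i$;
\item $A(i-1)=A(i)=g$.
\end{itemize}
The first two cases are the two possible defects, and the third
is~\eqref{eq:catch}.
\end{proof}

\begin{corollary}\label{cor:dinv}
A labeled Dyck path $\pi=(A_1,\dots,A_{nr})$ satisfies
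$\dinv(\pi)=\sum_{j<k}d(A_j,A_k)$.
\end{corollary}

\begin{proof}
Fix a step of level $h$ in $A_k$. Neither $A_1(0)$ nor $A_k(0)$ exceeds $h$, so
\eqref{eq:path} gives
\[
\sum_{j<k}\chi(A_j(0)>h+r)=\sum_{j<k}\chi(A_{j+1}(0)>h+r)
=\sum_{j<k}\chi(A_j(N)>h+r+s).
\]
The summands of Lemma~\ref{lem:d} for this step therefore add up to
$\#\{j<k:h<A_j(N)\leq h+r+s\}$. This is the contribution of the step to
$\pdinv(\pi)$, since $A_j(N)$ is the level of the $j$th east step.
\end{proof}

\subsection{The transfer matrix}
Let $\cA$ be the ring of $\mathbb Z[q,t^{\pm1}]$-linear operators on the
polynomials in variables $z_{i,h}$, where $1\leq i\leq N$ and $h\in\N$. Let
$u_{i,h}\in\cA$ be multiplication by $z_{i,h}$. Let $v_{i,k}\in\cA$ be the
substitution $z_{i,h}\mapsto tz_{i,h}$ for all $h$ with $h<k\leq h+r$. Then
\begin{equation}\label{eq:uv}
v_{i,k}\,u_{i,h}=t^{\chi(h<k\leq h+r)}\,u_{i,h}\,v_{i,k},
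\end{equation}
and all other pairs of these operators commute. For $f\in\cA$, let $\ev(f)$ be
the polynomial $f(1)$ with every $z_{i,h}$ replaced by $x_i$.

Let $L^{(i)}$ be the $\N\times\N$ matrix whose nonzero entries are
\[
L^{(i)}_{h,h}=v_{i,h},\qquad L^{(i)}_{h,h+r}=u_{i,h}.
\]
Put $L=L^{(1)}\cdots L^{(N)}$, and for a run $A$ put
$\widehat A=\prod_iL^{(i)}_{A(i-1),A(i)}$. Comparing \eqref{eq:uv} with
\eqref{eq:catch}, we get
\begin{equation}\label{eq:ev}
\ev(\widehat A_1\cdots\widehat A_m)
=t^{\sum_{j<k}d(A_j,A_k)}\,x^{A_1}\cdots x^{A_m},
\end{equation}
where $x^A$ records the labels of $A$.

Write $h\prec k$ if $k-h$ is a positive multiple of $r$, and write $A<A'$ if
$A(i)<A'(i)$ for all $i$. We shall use the elements
\[
L_{hh'}=\sum_{A\colon h\to h'}\widehat A
\qquad\text{and}\qquad
\Delta_{h,k}^{h',k'}:=
\sum_{\substack{A\colon h\to h',\ A'\colon k\to k'\\ A<A'}}\widehat A\,\widehat{A'}
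\quad(h\prec k,\ h'\prec k').
\]
Let $\cA_+$ be the set of $\N[q,t^{\pm1}]$-linear combinations of products of
these elements.

\begin{lemma}\label{lem:LLT}
If $f$ is a product of nonzero elements $L_{hh'}$ and $\Delta_{h,k}^{h',k'}$,
then $\ev(f)$ is an integer power of $t$ times an LLT polynomial.
\end{lemma}

\begin{proof}
We attach a skew diagram to each factor. For $L_{hh'}$, stack the steps of $A$
in one column, with levels increasing upwards. For $\Delta_{h,k}^{h',k'}$, put
the column of $A'$ just to the left of the column of $A$, so that level $g+r$
of $A'$ and level $g$ of $A$ lie in the same row. This is a skew diagram
because $h\leq k-r$ and $h'\leq k'-r$.

The condition $A<A'$ says exactly that the rows increase weakly. Indeed,
suppose that $A$ first meets $A'$ at time $i$. Then $A$ has a step with label
$i$, say of level $g$, and $A'(i)=g+r\leq h'<k'$. So $A'$ has a step of level
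$g+r$ with label greater than $i$, and this row decreases. Conversely, such a
row gives $A'(i)\leq g+r=A(i)$. Hence the terms of $f$ correspond to the
semistandard fillings of the tuple of diagrams.

Give a step of level $g$ in the $j$th diagram the adjusted content
$-(g+j\varepsilon)/r$. The inversions of a filling are then the attacking pairs
of steps in different diagrams that are not defects. Also $d(A,A')=0$ when
$A<A'$. By Lemma~\ref{lem:d}, the exponent of $t$ in \eqref{eq:ev} thus differs
from the number of inversions by a quantity that depends only on the endpoints
of the runs, and these are fixed.
\end{proof}

For $p,m\in\N$, define the \emph{transfer matrix} $T^{(p)}$ and the element
$P^{(p)}_m\in\cA_+$ by
\[
T^{(p)}_{hk}=c_k\,L_{h,k+s},\quad\text{where }
c_k=q^{\lfloor k/r\rfloor}\,t^{\,p\chi(k=0)},
\qquad\qquad
P^{(p)}_m=\bigl((T^{(p)})^{mr}\bigr)_{00}.
\]

\begin{proposition}\label{prop:transfer}
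For every $\gamma\in\N^m$, we have
$\Phi(B_\gamma)=\ev\bigl(P^{(m-1)}_{\gamma_m}\cdots P^{(1)}_{\gamma_2}P^{(0)}_{\gamma_1}\bigr)$.
\end{proposition}

\begin{proof}
By \eqref{eq:path}, $P^{(p)}_a$ is the sum of
$q^{\area(\pi)}t^{\,p\,\ell(\comp(\pi))}\widehat A_1\cdots\widehat A_{ar}$ over
the labeled Dyck paths $\pi=(A_1,\dots,A_{ar})$ of size $a$. Multiplying such
sums concatenates the paths. By \eqref{eq:ev}, Corollary~\ref{cor:dinv}, and
Theorem~\ref{thm:shuffle}, the right side is therefore the image under $\Phi$
of the sum in~\eqref{eq:BC}.
\end{proof}

\section{The R-matrix and the two-path identity}
In this section we fix $p$ and write $T=T^{(p)}$. Let $U$ be the matrix indexed
by the pairs $h\prec k$ with entries
\[
U_{(h,k),(h',k')}=c_{h'}c_{k'}\,\Delta_{h,k}^{h'+s,\,k'+s}\in\cA_+ .
\]
It is the transfer matrix for two nonintersecting paths read in parallel.

\subsection{The R-matrix}
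We use matrices over $\cA$ indexed by $\N^2$. They act on the right on row
vectors, and $[h,k]$ denotes a unit row vector. All our matrices have finitely
many nonzero entries in each row. For an $\N\times\N$ matrix $E$, define $E_1$
and $E_2$ by
\[
[h,k]E_1=\sum_{h'}E_{hh'}[h',k],\qquad [h,k]E_2=\sum_{k'}E_{kk'}[h,k'].
\]
Define the matrix $R$ by
\begin{equation}\label{eq:R}
[h,k]R=t^{\chi(h\leq k)}[h,k]+(t-1)\chi(h\prec k)\,[k,h].
\end{equation}
It is invertible, being a direct sum of triangular blocks with powers of $t$ on
the diagonal. For $h\prec k$, put $\langle h,k\rangle=t[h,k]-[k,h]$.

\begin{lemma}\label{lem:RTT}
We have $RT_1T_2=T_2T_1R$, and for $h\prec k$,
\[
\langle h,k\rangle T_1T_2=\sum_{h'\prec k'}U_{(h,k),(h',k')}\langle h',k'\rangle .
\]
The same statements hold with $L$ and $\Delta$ in place of $T$ and $U$.
\end{lemma}

\begin{proof}
We have $T=L^{(1)}\cdots L^{(N)}S$, where the nonzero entries of $S$ are
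$S_{k+s,k}=c_k$. Entries of different factors commute. So $T_1T_2$ is the
ordered product of the matrices $E_1E_2$, where $E$ ranges over the factors,
and $T_2T_1$ is the ordered product of the $E_2E_1$. It is therefore enough to
prove, for each factor $E$, that
\begin{equation}\label{eq:local}
RE_1E_2=E_2E_1R,\qquad
\langle h,k\rangle E_1E_2=\sum_{h'\prec k'}E_{hh'}E_{kk'}\langle h',k'\rangle .
\end{equation}
For $E=S$ this holds because \eqref{eq:R} is unchanged when $h$ and $k$ are
shifted by the same amount, and the weight $c_hc_k$ is symmetric in $h$ and $k$.

Let $E=L^{(i)}$, and drop $i$ from the notation. Write $E_1E_2=J+F$ and
$E_2E_1=J+F'$, where
\[
[h,k]J=v_hv_k[h,k]+u_hu_k[h+r,k+r].
\]
The matrix $J$ commutes with $R$, for the same reason as before. Put
$\xi=u_hv_k$ and $\eta=u_kv_h$. By \eqref{eq:uv},
\begin{align*}
[h,k]F&=\xi[h+r,k]+t^{\chi(k<h\leq k+r)}\eta[h,k+r],\\
[k,h]F&=t^{\chi(h<k\leq h+r)}\xi[k,h+r]+\eta[k+r,h],\\
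[h,k]F'&=t^{\chi(h<k\leq h+r)}\xi[h+r,k]+\eta[h,k+r].
\end{align*}
Combining these with \eqref{eq:R}, we find that $[h,k]RF$ and $[h,k]F'R$ are
both equal to
\begin{align*}
&t\xi\bigl([h+r,h]+[h,h+r]\bigr)
&&\text{if $k=h$ (so that $\xi=\eta$)},\\[2pt]
&t^2\xi[k,k]+t\eta[h,k+r]+(t-1)\eta[k+r,h]
&&\text{if }k=h+r,\\[2pt]
&t^{\chi(h\leq k)}\xi[h+r,k]+t^{\chi(h\leq k+r)}\eta[h,k+r]\\
&\qquad+(t-1)\chi(h\prec k)\bigl(\xi[k,h+r]+\eta[k+r,h]\bigr)
&&\text{otherwise}.
\end{align*}
This proves the first identity in \eqref{eq:local}. For $h\prec k$, the same
formulas give
\begin{align*}
\langle h,k\rangle J&=v_hv_k\langle h,k\rangle+u_hu_k\langle h+r,k+r\rangle,\\
\langle h,k\rangle F&=v_hu_k\langle h,k+r\rangle
+u_hv_k\bigl(t[h+r,k]-t^{\chi(k=h+r)}[k,h+r]\bigr).
\end{align*}
The last bracket is $0$ if $k=h+r$, and is $\langle h+r,k\rangle$ otherwise.
This proves the second identity.
\end{proof}

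\subsection{The two-path identity}

\begin{theorem}\label{thm:two}
For $a\geq b\geq1$,
\begin{multline*}
tP^{(p+1)}_{b-1}P^{(p)}_{a+1}-P^{(p+1)}_bP^{(p)}_a\\
=t^{1+(b-1)r}\sum_{0\prec k,\ 0\prec k'}
(T^r)_{0k}\,\bigl(U^{(b-1)r}\bigr)_{(0,k),(0,k')}\,\bigl(T^{(a-b+1)r}\bigr)_{k'0}.
\end{multline*}
In particular, the left side belongs to $q\cA_+$.
\end{theorem}

\begin{proof}
Put
\[
Y=T_1R,\qquad Z=tR^{-1}T_2 .
\]
By Lemma~\ref{lem:RTT}, we have $YZ=tT_1T_2=ZY$.

We first check that $Y$ and $Z$ each advance one path while the other rests at
level $0$. Let $T'=T^{(p+1)}$. Since $[h,0]R=t^{\chi(h=0)}[h,0]$, we have
\begin{equation}\label{eq:Y}
[0,0]Y^m=\sum_h\bigl((T')^m\bigr)_{0h}[h,0].
\end{equation}
The only nonzero entry of $R$ in column $(0,k')$ is the diagonal entry $t$.
Hence $Z_{(h,k),(0,k')}=\chi(h=0)T_{kk'}$, and by induction
\begin{equation}\label{eq:Z}
(Z^m)_{(h,k),(0,0)}=\chi(h=0)\,(T^m)_{k0}.
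\end{equation}
By \eqref{eq:Y} and \eqref{eq:Z}, the coefficient of $[0,0]$ in
$[0,0]Y^{mr}Z^{m'r}$ is $P^{(p+1)}_mP^{(p)}_{m'}$ for all $m,m'\in\N$. As $Y$
and $Z$ commute, the left side of the theorem is the coefficient of $[0,0]$ in
\begin{equation}\label{eq:factor}
[0,0]\,(tZ^r-Y^r)\,(YZ)^{(b-1)r}\,Z^{(a-b+1)r}.
\end{equation}
We apply the three factors in turn.

If $T_{hk}\neq0$, then $k\equiv h-s\pmod r$. Since $r$ and $s$ are coprime, the
levels reached from $0$ by $1,\dots,r-1$ applications of $T$ are not divisible
by $r$, while those reached by $r$ applications are. Moreover,
$[0,k]R=t[0,k]$ unless $0\prec k$. Therefore
\[
[0,0]Z^r=\sum_k(T^r)_{0k}[0,k],\qquad
[0,0]Y^r=\sum_kt^{\chi(k=0)}(T^r)_{0k}[k,0].
\]
The terms with $k=0$ cancel in the first factor of \eqref{eq:factor}, leaving
\[
[0,0](tZ^r-Y^r)=\sum_{0\prec k}(T^r)_{0k}\langle0,k\rangle .
\]
Next, by Lemma~\ref{lem:RTT}, $YZ$ acts on the vectors $\langle h,k\rangle$ by
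the matrix $tU$. Lastly, by \eqref{eq:Z}, the coefficient of $[0,0]$ in
$\langle h',k'\rangle Z^m$ is $t\chi(h'=0)(T^m)_{k'0}$, because $k'>0$. This
proves the identity.

The entries of $T$ and $U$ lie in $\cA_+$. For $0\prec k$, the entry
$(T^r)_{0k}$ lies in $c_k\cA_+\subseteq q\cA_+$, which gives the last assertion.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:cover} and~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Let $i$ be as in Lemma~\ref{lem:cover}, and put $a=\nu_i$, $b=\nu_{i+1}$, and
$m=\ell(\nu)$. By that lemma and Proposition~\ref{prop:transfer},
$t^{n(\nu)}\Phi(W_\mu-W_\nu)$ equals
\[
\ev\Bigl(P^{(m-1)}_{\nu_m}\cdots P^{(i+1)}_{\nu_{i+2}}\,
\bigl(tP^{(i)}_{b-1}P^{(i-1)}_{a+1}-P^{(i)}_bP^{(i-1)}_a\bigr)\,
P^{(i-2)}_{\nu_{i-1}}\cdots P^{(0)}_{\nu_1}\Bigr).
\]
The middle factor lies in $q\cA_+$ by Theorem~\ref{thm:two}, and the other
factors lie in $\cA_+$. Now apply Lemma~\ref{lem:LLT}.
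\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $W_{(n)}=e_n$, we have
\[
\Phi(e_n)=\Phi(W_{(n)}-W_\mu)+\Phi(W_\mu-W_\nu)+\Phi(W_\nu).
\]
Each term on the right is an $\N[q,t^{\pm1}]$-linear combination of LLT
polynomials. For the first two terms, sum Theorem~\ref{thm:cover} along a chain
of covers. For the third, use Proposition~\ref{prop:transfer} and
Lemma~\ref{lem:LLT}. By Theorem~\ref{thm:LLT}, all three terms have Schur
coefficients in $\N[q,t^{\pm1}]$, so nothing cancels in their sum. The left side
contains no negative power of $t$, by Theorem~\ref{thm:shuffle} and
Corollary~\ref{cor:dinv}. Hence none of the three terms contains one.
\end{proof}

\subsection{Example}
Take $r=s=1$, $p=0$, and $a=b=2$. Only $k'=1$ and $k\in\{1,2\}$ contribute to
Theorem~\ref{thm:two}, whose right side is $t^2D$ with
\[
D=q^2L_{02}\,\Delta_{0,1}^{1,2}\,L_{11}+q^3L_{03}\,\Delta_{0,2}^{1,2}\,L_{11}.
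\]
For the cover of $(2,2)$ by $(3,1)$, we get
\[
\nabla(W_{31}-W_{22})=\ev(D)=q^2(s_{31}+ts_{211})+q^3(s_{211}+ts_{1111}).
\]
Here $W_{31}-W_{22}=-t^{-2}s_{22}$, and the two terms correspond to the two
nested pairs of paths for $\nabla s_{22}$ in~\cite{LW08}. A further part only
adds a factor in front of $D$:
\[
\nabla(W_{321}-W_{222})=t^{-4}\ev\bigl(P^{(2)}_2D\bigr)
=\ev\bigl((L_{01}L_{01}+qt^{-2}L_{02}L_{11})\,D\bigr).
\]
This is a combination of four LLT polynomials, of degrees $2,3,3,4$ in $q$, as
in \cite[Section~5.3]{GKQZ26}.

\section{The cover difference as one LLT polynomial}
The proof in~\cite{GKQZ26} passes through the following fact. We have not
needed it, but it also follows from Lemma~\ref{lem:RTT}. Our tuple has the same
diagrams as theirs, with different offsets.

\begin{proposition}[{cf.\ \cite[Theorem~1.7(1)]{GKQZ26}}]
If $\mu=\nu+\epsilon_i-\epsilon_j$ covers $\nu$, then $W_\nu-W_\mu$ is a power
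of $t$ times one LLT polynomial.
\end{proposition}

\begin{proof}
Take $r=1$. The LLT polynomial of columns of lengths
$\lambda_1,\lambda_2,\dots$ whose bottom boxes have equal ordinary content is
known to be a power of $t$ times $W_\lambda$; see \cite{LLT97} for rows and
\cite{HHL05} for transposition. Hence
$\ev(L_{0\lambda_1}L_{0\lambda_2}\cdots)=t^{n(\lambda)}W_\lambda$, since
$x^{\lambda'}$ has coefficient $1$ on both sides.

For $h<k$, the entries of $RL_1L_2=L_2L_1R$ in column $(h,k)$ and rows $(0,0)$
and $(1,0)$ say that $L_{0h}L_{0k}=L_{0k}L_{0h}$ and
$L_{1h}L_{0k}=tL_{0k}L_{1h}$. With $a=\nu_i$ and $b=\nu_j$, the coefficient of
$[a+1,b]$ in $\langle0,1\rangle L_1L_2$ then gives
\[
\Delta_{0,1}^{b,a+1}=L_{1,a+1}L_{0b}-L_{1b}L_{0,a+1}.
\]
For runs $A\colon1\to m+1$ and $A'\colon0\to m'$, we have
$d(A,A')-d(A',A-1)=\chi(m'>m)$, because the two terms count how often $A'-A$
enters and leaves $\N$. So \eqref{eq:ev} gives
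\[
\ev\Bigl(L_{1,m+1}\prod_kL_{0m_k}\Bigr)
=t^{\#\{k\,:\,m_k>m\}}\ev\Bigl(\Bigl(\prod_kL_{0m_k}\Bigr)L_{0m}\Bigr).
\]
Exactly $i-1$ parts of $\nu$ exceed $a$, and exactly $j-1$ parts of $\mu$ exceed
$b-1$. Thus
\[
\ev\Bigl(\Delta_{0,1}^{b,a+1}\prod_{k\neq i,j}L_{0\nu_k}\Bigr)
=t^{i-1+n(\nu)}W_\nu-t^{j-1+n(\mu)}W_\mu=t^{i-1+n(\nu)}(W_\nu-W_\mu),
\]
and Lemma~\ref{lem:LLT} applies to the left side.
\end{proof}

\section*{Use of AI tools}
This paper was written by an AI system. No computer algebra was used to check
it.

\end{document}
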